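# Exact Band Summation for Atom Pairs in Optical Superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum all Bloch bands exactly for two atoms with a zero-range interaction in a one-dimensional lattice of arbitrary shape with harmonic radial confinement. The axial Green's function at contact obeys a quadratic operator equation whose only input is the Hamiltonian of a point-like molecule. Its solution for an infinite lattice is an explicit function of one matrix, which is pentadiagonal for a bichromatic potential. This replaces the nine-band, twenty-site model of Kangara et al. [Phys. Rev. Lett. 120, 083203 (2018)] and reduces the radio-frequency spectrum to a single matrix element. Each remaining truncation converges faster than any power, whereas keeping $n$ bands leaves an error of order $1/n$. We also prove that a symmetric lattice binds both an even and an odd pair at every scattering length.

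---

An optical lattice couples the center of mass of two colliding atoms to their relative motion. Near a Feshbach resonance the collision also mixes all Bloch bands. Orso et al. [1] reduced this problem to an integral equation, whose kernel they obtained by numerical summation over pairs of bands. Tight-binding limits of that equation have been worked out [2], and numerical multi-band treatments exist for three-dimensional lattices [3] and for multiwell traps [4]. Exact superlattice solutions are known for Hubbard models, which have finitely many bands [5,6]. Kangara et al. [7] added a second lattice color and radial confinement to the method of Ref. [1]. With nine bands and twenty sites, they explained their radio-frequency spectra by hundreds of discrete transitions from two pair states of different symmetry. To our knowledge, however, the band sum has not been carried out exactly for a general continuum lattice.

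In this Letter, we perform that sum for any depth, relative phase and quasi-momentum. The key is that the *difference* of the two axial energies is conserved whenever the atoms are apart. We use the solution to obtain the spectrum of an infinite superlattice without enumerating final states. Proofs are given in the Supplemental Material.

We set $\hbar$ and the atomic mass to one. Each atom has the axial Hamiltonian $h=-\tfrac12\partial^2+V$, where $V$ is smooth and real, with period $d=2\pi/G_0$ and Fourier coefficients $V_G$. The lattice of Ref. [7] has $V_{\pm G_0}=-s_1E_R/4$ and $V_{\pm2G_0}=s_2E_Re^{\pm i\phi}/4$, with $E_R=\pi^2/2d^2$. The radial center of mass separates. For axial center of mass $Z$, separation $\mathbf r=(\mathbf r_\perp,z)$ and radial frequency $\omega>0$, there remains

$$
H_0=H_\parallel-\nabla_\perp^2+\tfrac14\omega^2r_\perp^2,\qquad 
H_\parallel=-\partial_z^2+\tfrac14P^2+U, \tag{1}
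$$

where $P=-i\partial_Z$ and $U=V(Z+z/2)+V(Z-z/2)$. At total quasi-momentum $Q$, the eigenvalues of $P$ are $p=Q+G$, with $G$ a multiple of $G_0$. We write $\Sigma$ for the spectrum of $H_\parallel$ at this $Q$.

A scattering length $a$ imposes $4\pi\Psi\to f(Z)(1/r-1/a)$ as $r\to0$. Bound pairs then satisfy $M(E)f=f/a$, where

$$
M(E)=-\sqrt{\frac\omega2}\,\zeta\!\left(\frac12,\frac12+\frac{P^2}{8\omega}\right)
-2\omega\sum_{m=0}^\infty\left[K(E-\omega_m)-\frac1{\sqrt{P^2+4\omega_m}}\right]. \tag{2}
$$

Here $\omega_m=(2m+1)\omega$ and $\zeta$ is the Hurwitz function. The operator $K(E)$ acts on functions of $Z$, and is the Green's function $(H_\parallel-E)^{-1}$ evaluated at $z=z'=0$. It contains the whole double sum over bands and the integral over relative quasi-momentum.

Let $H_{\rm mol}=P^2/4+2V(Z)$ be the Hamiltonian of a point-like molecule. Our central result is that, for every real or complex $E\notin\Sigma$,

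$$
\boxed{\,KNK=P,\qquad N=2\left[(H_{\rm mol}-E)P+P(H_{\rm mol}-E)\right].} \tag{3}
$$

For a flat potential this gives the familiar $K=\tfrac12(H_{\rm mol}-E)^{-1/2}$. In a lattice, $K$ is a noncommutative version of that square root. No assumption is made about the size of the pair. The operator $N$ is the Lenard operator of Korteweg–de Vries theory, known to annihilate products of Schrödinger solutions of equal energy [8,9]. We have not found Eq. (3) in the literature.

The solution involves only the matrix $A=PN$, with elements

$$
A_{pp'}=p^2(p^2-4E)\,\delta_{pp'}+4p\,(p+p')\,V_{p-p'}, \tag{4}
$$

and the complex quasi-momentum $k(\lambda)$ of one atom [10]. For $\lambda$ outside the bands, $k$ is defined by the solutions of $h\psi_\pm=\lambda\psi_\pm$ with $\psi_\pm(z+d)=e^{\pm ikd}\psi_\pm(z)$ and ${\rm Im}\,k>0$. We find, for $\sin Qd\neq0$,

$$
\boxed{\,K(E)=\frac{\sin\left\{d\left[k\!\left(\frac E2+\frac i4\sqrt A\right)-k\!\left(\frac E2-\frac i4\sqrt A\right)\right]\right\}}{\sqrt A\,\sin Qd}\;P.} \tag{5}
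$$

The function of $A$ is even in $\sqrt A$, so no branch needs to be chosen.

An equivalent series holds for all $Q$, including $Q=0$. With the normalization $\psi_+\psi_-'-\psi_+'\psi_-=2$ and the notation $\dot k=dk/d\lambda$,

$$
K(E;Z,Z')=\sum_j\frac{\psi_+(\lambda_j;Z)\,\psi_-(\mu_j;Z)\,\psi_-(\lambda_j;Z')\,\psi_+(\mu_j;Z')}{id\,[\dot k(\lambda_j)+\dot k(\mu_j)]}. \tag{6}
$$

The sum runs over the solutions of

$$
\lambda_j+\mu_j=E,\qquad k(\lambda_j)-k(\mu_j)=Q \pmod{G_0}, \tag{7}
$$

with a multiple root understood as a limit in $Q$. Each term describes two atoms in evanescent waves that decay as they separate. No search for roots is needed, because the numbers $-4(\lambda_j-\mu_j)^2$ are the eigenvalues of $A$.

We now consider a radio-frequency transition that changes the scattering length from $a_i$ to $a_f$. Let the initial pair have energy $E_i$ and contact amplitude $f$, rescaled to a unit vector $\hat f$. Define $\eta=1/a_i-1/a_f$ and $C_i=-dE_i/d(1/a_i)$. For detuning $\nu$ and Lorentzian half-width $\gamma>0$, both in energy units, the normalized spectrum is

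$$
S_i(\nu)=\frac1\pi\,{\rm Im}\left[-\frac1\Omega-\frac{\eta C_i}{\Omega^2}
+\frac{\eta^2C_i}{\Omega^2}\,\Big\langle\hat f\Big|\frac1{M(E_i+\Omega)-1/a_f}\Big|\hat f\Big\rangle\right], \tag{8}
$$

with $\Omega=\nu+i\gamma$. This is the operator form of line shapes known for free space [11] and harmonic confinement [12]. Combined with Eqs. (2) and (6), it includes every bound and continuum final state of the infinite lattice.

The total transition strength is exactly one, and the mean shift is $\eta C_i$. On a finite ring, the states with nonzero contact amplitude carry all of the strength, as Ref. [7] surmised. The sums of 0.94–0.95 reported there therefore reflect truncation.

The coexistence of two types of pairs is also general. Let $V$ be even, as it is for $\phi=0$, and let $\epsilon_\alpha(q)$ denote its bands. At $Q=0$, the continua that are even and odd in $Z$ begin at

$$
E_+=2\epsilon_1(0)+\omega,\qquad E_-=\epsilon_1(\pi/d)+\epsilon_2(\pi/d)+\omega. \tag{9}
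$$

For every finite $1/a$ and every lattice depth, there is an even pair below $E_+$ and an odd pair below $E_-$. The odd pair remains bound even if its energy lies in the even continuum.

Finally, we compare rates of convergence. Nine bands sufficed at the resolution of Ref. [7], but a cutoff at $n$ bands leaves an error in $d/a$ of order $1/n$, even at zero depth. For a bichromatic lattice, the present solution involves three truncations:

- The $j$th term of Eq. (6) contributes $O(e^{-c|j|\ln|j|})$ to each matrix element.
- The tail of the radial sum in Eq. (2) equals an integral, which $J$ nodes evaluate with error $O(e^{-c\sqrt J})$.
- Restricting $M$ to $2n+1$ plane waves changes a nondegenerate pair energy and its spectrum by $O(C^n/n!)$.

The positive constants $c$ and $C$ depend on the lattice, the energies and the scattering lengths. We have not evaluated them, and we have not refitted the measured spectra.

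In summary, the pair kernel of any smooth one-dimensional lattice satisfies a closed quadratic equation, which we have solved with all bands included. Pair energies and spectra follow from a rapidly convergent matrix problem. The result applies to two atoms of equal mass in the same potential, and provides exact two-body input for many-body theories of superlattices.

---

# Supplemental Material: "Exact Band Summation for Atom Pairs in Optical Superlattices"

We first define the model and derive Eq. (3). We then solve that equation, compute the spectrum, and prove that even and odd pairs exist. The last section bounds the truncation errors.

## I. Two-Atom Model

At fixed $Q$, all functions acquire a factor $e^{iQd}$ under $Z\to Z+d$, and $Z$ integrals run over one cell. For $V=0$, the interacting Hamiltonian is a direct sum over $p$ of standard point interactions. Adding the bounded potential $U$ defines a self-adjoint operator $H_a$, which is bounded below.

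Let $\mathcal G(E)f=(H_0-E)^{-1}\delta(\mathbf r)f(Z)$, and define $M(E)$ by $4\pi\mathcal Gf=f/r-Mf+o(1)$. We use Krein's resolvent formula and its companion identity [13]:

$$
(H_a-E)^{-1}=(H_0-E)^{-1}+4\pi\,\mathcal G(E)\,[M(E)-1/a]^{-1}\,\mathcal G(E^*)^\dagger, \tag{S1}
$$

$$
M(E)-M(E')=-4\pi(E-E')\,\mathcal G(E'^*)^\dagger\,\mathcal G(E). \tag{S2}
$$

A superscript $(0)$ denotes the case $V=0$, $E=0$. There $M^{(0)}$ is the Hurwitz term of Eq. (2) [14], which grows as $|p|/2$. The resolvent identity gives

$$
M(E)=M^{(0)}+4\pi\,\mathcal G^{(0)\dagger}(U-E)\,\mathcal G(E). \tag{S3}
$$

Only radial states of zero angular momentum contribute. They have energies $\omega_m$ and density $\omega/2\pi$ at the origin. Expanding Eq. (S3) in these states yields Eq. (2).

Let $\tau$ denote restriction to $z=0$, so that $K=\tau(H_\parallel-E)^{-1}\tau^\dagger$. For large $E$ in a sector that excludes the positive axis, $\|\tau(H_\parallel-E)^{-1}\|=O(|E|^{-3/4})$. This follows from a Fourier integral for $V=0$ and the boundedness of $U$. The $m$th term of Eq. (2) therefore has norm $O(m^{-3/2})$, and $M-M^{(0)}$ is bounded.

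## II. Closed Equation for the Axial Green's Function

### A. Boundary Values

Fix $E\notin\Sigma$. By a *decaying solution* we mean a solution of $H_\parallel\Psi=E\Psi$ on $z>0$ whose derivatives of all orders are square integrable. Its boundary data are

$$
u=\Psi|_{z=0},\qquad f=-2\,\partial_z\Psi|_{z=0^+}.
$$

If $u$ or $f$ vanishes, the odd or even extension of $\Psi$ solves the eigenvalue equation on the whole $z$ axis. Since $E\notin\Sigma$, this forces $\Psi=0$.

For smooth $f$, elliptic regularity shows that $(H_\parallel-E)^{-1}\tau^\dagger f$ is a decaying solution with data $(Kf,f)$. Hence every decaying solution satisfies

$$
u=Kf. \tag{S4}
$$

We say that an operator has order $r$ if it maps each Sobolev space $H^s$ of functions of $Z$ boundedly into $H^{s-r}$. Let $K_0=(P^2+4)^{-1/2}$, which is $K$ for $V=0$ and $E=-1$. Then

$$
K-K_0=-\tau(H_\parallel-U+1)^{-1}(U-E-1)(H_\parallel-E)^{-1}\tau^\dagger .
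$$

Each resolvent gains two derivatives, each trace loses one half, and commutators of $P$ with $U$ are bounded. Thus $K-K_0$ has order $-3$.

It follows that $K_0^{-1}K$ is the identity plus a compact operator. Its null vectors are smooth, so they vanish by the uniqueness just shown. Therefore $\Lambda=K^{-1}$ exists and has order 1, and

$$
\Lambda-K_0^{-1}=-K_0^{-1}(K-K_0)\Lambda\quad\text{has order }-1. \tag{S5}
$$

### B. Conserved Energy Difference

Let $h_1$ and $h_2$ act on $z_{1,2}=Z\pm z/2$. The operator

$$
D=h_1-h_2=-\partial_Z\partial_z+V(Z+z/2)-V(Z-z/2)
$$

commutes with $H_\parallel=h_1+h_2$ and preserves $Q$. It therefore maps a decaying solution $\Psi$ to another one. The potential difference vanishes at $z=0$, so

$$
D\Psi|_{z=0}=\tfrac i2Pf. \tag{S6}
$$

The Schrödinger equation gives $\partial_z^2\Psi|_{0^+}=(H_{\rm mol}-E)u$. Using $-2V'=-i[P,H_{\rm mol}]$, we obtain

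$$
-2\,\partial_zD\Psi|_{0^+}=2iP(H_{\rm mol}-E)u-2V'u=\tfrac i2Nu. \tag{S7}
$$

Applying Eq. (S4) to $D\Psi$ gives $Pf=KNu=KNKf$ for every smooth $f$. This proves Eq. (3).

### C. Two Checks

Put $\kappa=(p^2-4E)^{1/2}$, and similarly $\kappa'$ for $p'$. To first order in $V$, Eq. (3) gives

$$
K^{(1)}_{pp'}=-\frac{4(p+p')V_{p-p'}}{\kappa\kappa'(p\kappa+p'\kappa')}.
$$

Direct perturbation theory uses the free solutions $e^{-\kappa|z|/2}/\kappa$ and gives

$$
K^{(1)}_{pp'}=-\frac{8(\kappa+\kappa')V_{p-p'}}{\kappa\kappa'[(\kappa+\kappa')^2+(p-p')^2]}.
$$

The two agree because $\kappa^2-\kappa'^2=p^2-p'^2$.

The algebra of Sec. II B also applies to the trap $V=z^2/2$. There $K$ is diagonal in the oscillator states of $H_{\rm mol}$, and Eq. (3) requires $K_nK_{n+1}=1/[4(n+1-E)]$. The known values [15],

$$
K_n=\frac{\Gamma\!\left(\frac{n+1-E}2\right)}{2\sqrt2\;\Gamma\!\left(\frac{n+2-E}2\right)},
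$$

satisfy this relation.

## III. Sum over All Bands

Define $T=P\Lambda$. Equation (3) is equivalent to $\Lambda P\Lambda=N$, so

$$
T^2=A,\qquad TK=P. \tag{S8}
$$

We expand $K$ in the eigenvectors of $T$. Expansions in products of Sturm–Liouville solutions have a long history in inverse spectral theory [9,16]. We prove directly the one needed here.

### A. Completeness

By Eq. (S5), $T=T_0+B$, where $B$ is bounded and $T_0=P(P^2+4)^{1/2}$. The operator $T_0$ is self-adjoint. Its eigenvalues $t_j$ belong to the plane waves $p_j=Q+jG_0$, and their spacing grows in proportion to $|j|$.

We use a standard contour argument [17]. When the distance $\ell(x)$ from $x$ to the set $\{t_j\}$ exceeds $2\|B\|$, the Neumann series gives

$$
\|(T-x)^{-1}-(T_0-x)^{-1}\|\le 2\|B\|/\ell(x)^2 .
$$

Choose circles centered at the origin, with radii of order $n^2$, on which $\ell\ge cn$. The integral of this bound around the $n$th circle is $O(1/n)$. The spectral projections $\Pi_j$ of $T$ inside the circle thus sum to a plane-wave projection, up to an error $O(1/n)$ in norm. In the sense of strong convergence of these partial sums,

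$$
K=\sum_j\Pi_jK. \tag{S9}
$$

The same estimate applies on a circle of radius $c|j|$ about $t_j$. For large $|j|$, it shows that $T$ has one simple eigenvalue $x_j=t_j+O(1)$ there, with $\|\Pi_j\|$ uniformly bounded. Only finitely many other eigenvalues exist.

### B. Eigenvectors

Suppose that $T\rho=x\rho$. Then $\rho$ is smooth, since $T$ is elliptic. Let $\Psi$ be the decaying solution with $u=\rho$.

By Eq. (S6), $D\Psi-\tfrac i2x\Psi$ vanishes at $z=0$, and hence everywhere. Therefore

$$
h_1\Psi=\lambda\Psi,\qquad h_2\Psi=\mu\Psi,\qquad \lambda=\tfrac E2+\tfrac i4x,\qquad \mu=\tfrac E2-\tfrac i4x .
$$

These are ordinary differential equations in $z_1$ and $z_2$. On the region $z_1>z_2$, $\Psi$ is thus a combination of four products of their solutions.

Now $\Psi\to0$ as $z_1\to+\infty$ at fixed $z_2$, and as $z_2\to-\infty$ at fixed $z_1$. Only decaying Floquet solutions can then occur. Both $\lambda$ and $\mu$ lie outside the bands, and up to a constant

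$$
\Psi=\psi_+(\lambda;z_1)\,\psi_-(\mu;z_2). \tag{S10}
$$

The Bloch condition on $\Psi$ is Eq. (7). Conversely, each root of Eq. (7) gives a decaying solution (S10), and hence an eigenvector. Each eigenspace of $T$ is one-dimensional.

### C. Normalization

Write $(v,u)=\int_0^dvu\,dZ$, without complex conjugation, for functions of quasi-momenta $-Q$ and $Q$. Under this pairing $\Lambda$ is symmetric and $P$ is antisymmetric.

The function $\tilde\rho=\psi_+(\mu)\psi_-(\lambda)$ is an eigenvector of $T$ at $-Q$ with eigenvalue $-x$. Consequently $(\Lambda\tilde\rho,Tu)=x(\Lambda\tilde\rho,u)$, so $\Lambda\tilde\rho$ is a left eigenvector. If $(\tilde\rho,\Lambda\rho)\ne0$, there is no Jordan chain, and

$$
\Pi_jKf=\rho\,\frac{(\tilde\rho,f)}{(\tilde\rho,\Lambda\rho)}. \tag{S11}
$$

From Eq. (S10), $\Lambda\rho=\psi_+(\lambda)\psi_-'(\mu)-\psi_+'(\lambda)\psi_-(\mu)$. Define the periodic function $R_\lambda=\psi_+(\lambda)\psi_-(\lambda)$. Our normalization of the Wronskian then gives

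$$
\tilde\rho\,\Lambda\rho=\tfrac12\left(R_\lambda R_\mu'-R_\mu R_\lambda'\right)+R_\lambda+R_\mu. \tag{S12}
$$

Two classical identities [9] evaluate its integral.

First, differentiating $R_\lambda$ three times gives $N_{E=2\lambda}R_\lambda=0$. Since $N$ is antisymmetric,

$$
0=(R_\lambda,N_{2\mu}R_\mu)+(R_\mu,N_{2\lambda}R_\lambda)=8(\lambda-\mu)(R_\lambda,PR_\mu).
$$

The bracket in Eq. (S12) thus integrates to zero for $\lambda\neq\mu$. It vanishes identically for $\lambda=\mu$.

Second, differentiating the Schrödinger equation in $\lambda$ gives $(\psi_-'\dot\psi_+-\psi_-\dot\psi_+')'=2R_\lambda$. We integrate over one cell and use $\dot\psi_+(z+d)=e^{ikd}[\dot\psi_+(z)+id\dot k\,\psi_+(z)]$. The result is $\int_0^dR_\lambda\,dZ=id\,\dot k(\lambda)$.

Together these give

$$
(\tilde\rho,\Lambda\rho)=id\,[\dot k(\lambda)+\dot k(\mu)].
$$

This is nonzero exactly when the root of Eq. (7) is simple. Equations (S9) and (S11) now yield Eq. (6).

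A multiple root is isolated, because $T$ has discrete spectrum. It splits into simple roots under a small change of $Q$. The projection onto this group of eigenvalues is continuous in $Q$, which justifies the limit prescribed below Eq. (7).

### D. Matrix Form

The factorization $A-x^2=(T-x)(T+x)$ shows that the eigenvalues of $A$ are $x_j^2=-4(\lambda_j-\mu_j)^2$. Define the odd function

$$
s(x)=\sin\left\{d\left[k\!\left(\tfrac E2+\tfrac i4x\right)-k\!\left(\tfrac E2-\tfrac i4x\right)\right]\right\}.
$$

It is analytic near each $\pm x_j$, and Eq. (7) gives $s(x_j)=\sin Qd$.

Suppose $\sin Qd\ne0$. Then $x_j\neq0$, and $-x_j$ is not an eigenvalue of $T$. Hence $\Pi_j$ is also the spectral projection of $A$ at $x_j^2$. For simple eigenvalues, Eq. (S8) gives

$$
\Pi_jK=\frac{\Pi_jP}{x_j}=\frac{s(x_j)}{x_j\sin Qd}\,\Pi_jP .
$$

Summing over $j$ proves Eq. (5), with the function of $A$ defined by this spectral expansion. Multiple eigenvalues follow by continuity.

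For real $E<\min\Sigma$ and $\sin Qd\ne0$, even the function $k$ is unnecessary. Here $\Lambda$ is positive, and $T$ is symmetric in the inner product $\langle\cdot|\Lambda|\cdot\rangle$. Since $\langle\rho_j|\Lambda|\rho_j\rangle=x_j\langle\rho_j|P^{-1}|\rho_j\rangle$ is positive,

$$
K=\sum_j\frac{|\rho_j\rangle\langle\rho_j|}{\sqrt{\alpha_j}\,\left|\langle\rho_j|P^{-1}|\rho_j\rangle\right|},
\qquad A\rho_j=\alpha_j\rho_j .
$$

## IV. Transition Strengths and Spectra

Let $\Psi_i=\mathcal G(E_i)f$ be normalized, with $M(E_i)f=f/a_i$. We assume that $E_i$ lies outside the spectrum of $H_0$, or outside that of the parity sector containing $\Psi_i$. Equation (S2) gives $\langle f|M'(E_i)|f\rangle=-4\pi$. Differentiating the eigenvalue equation then gives $C_i=\|f\|^2/4\pi$.

The Lorentzian-broadened sum over all final states is $S_i={\rm Im}\,\chi/\pi$, where

$$
\chi(\Omega)=\langle\Psi_i|(H_{a_f}-E)^{-1}|\Psi_i\rangle,\qquad E=E_i+\Omega .
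$$

Put $Y=M(E)-1/a_f$. The resolvent identity and Eq. (S2) imply

$$
(H_0-E)^{-1}\Psi_i=\frac{\mathcal G(E)f-\Psi_i}\Omega,\qquad
\mathcal G(E^*)^\dagger\Psi_i=-\frac{(Y-\eta)f}{4\pi\Omega}. \tag{S13}
$$

Inserting these in Eq. (S1), we find

$$
\chi=-\frac1\Omega+\frac{\langle f|(Y-\eta)Y^{-1}(Y-\eta)-(Y-\eta)|f\rangle}{4\pi\Omega^2}.
$$

The operator in the numerator equals $\eta^2Y^{-1}-\eta$. This proves Eq. (8).

As $\Omega\to-\infty$, $Y^{-1}\to0$, so $\chi=-1/\Omega-\eta C_i/\Omega^2+o(\Omega^{-2})$. The unbroadened spectrum is a positive measure that is bounded below. By monotone convergence, its weight is one and its first moment is $\eta C_i$, the usual clock-shift sum rule [18].

On a finite ring, $H_{a_f}$ has a complete set of discrete eigenstates. An eigenstate with zero contact amplitude is an eigenstate of $H_0$ and of every $H_a$. Its energy differs from $E_i$, so it is orthogonal to $\Psi_i$. The remaining states therefore have Franck–Condon factors that sum to one. Except where a final energy coincides with a noninteracting level, these are the Green's function solutions of Ref. [7].

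## V. Even and Odd Pairs

Let $V$ be even and $Q=0$. The products $\psi_{\alpha,q}(z_1)\psi_{\beta,-q}(z_2)$ of Bloch functions diagonalize $H_\parallel$. The reflection $Z\to-Z$ acts as $(z_1,z_2)\to(-z_2,-z_1)$, and leaves every product with $\alpha=\beta$ unchanged. Odd states thus require two different bands, and begin at $\min_q[\epsilon_1(q)+\epsilon_2(q)]$.

This minimum lies at the zone edge. Let $\Delta(\lambda)$ be the Hill discriminant [19]. For $0<q<\pi/d$, the entire function $\Delta-2\cos qd$ has order $1/2$ and simple zeros $\epsilon_\alpha(q)$. Its product expansion gives

$$
\left|\frac{\dot\Delta(\epsilon_1)}{\dot\Delta(\epsilon_2)}\right|=\prod_{\alpha\ge3}\frac{\epsilon_\alpha-\epsilon_1}{\epsilon_\alpha-\epsilon_2}>1 .
$$

Since $d\epsilon_\alpha/dq=-2d\sin(qd)/\dot\Delta(\epsilon_\alpha)$, the second band falls faster than the first rises. This establishes the thresholds in Eq. (9).

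Take $f$ of definite parity and $E$ below the corresponding axial threshold. Then $\langle f|K(E)|f\rangle$ is proportional to a sum of nonnegative terms,

$$
\sum_{\alpha\beta}\int dq\,\frac{|\langle\psi_{\alpha,q}\psi_{\beta,-q}|f\rangle|^2}{\epsilon_\alpha(q)+\epsilon_\beta(q)-E}.
$$

At the even threshold, the relevant product is $\psi_{1,0}^2$, which is even and nonzero.

At the odd threshold, the two lowest antiperiodic solutions are an even function $v_e$ and an odd function $v_o$. If the first gap is open, the product $\psi_{1,q}\psi_{2,-q}$ tends to a multiple of $v_ev_o$. If it is closed, the product tends to a multiple of $(v_e+iv_o)^2$, with $v_o$ suitably scaled. The odd part is nonzero in both cases.

In each sector we can therefore choose a smooth $f$ for which the numerator is nonzero at threshold. The bands are Lipschitz in $q$, so the integral diverges there. Equation (2) gives

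$$
M(E)=M(E-2\omega)-2\omega K(E-\omega),
$$

and the first term remains finite as $E\uparrow E_\pm$. The lowest eigenvalue of $M(E)$ in the sector thus tends to $-\infty$. It is continuous in $E$ and tends to $+\infty$ as $E\to-\infty$. It must therefore equal $1/a$ at some $E<E_\pm$.

## VI. Convergence

We now assume that $V_G=0$ for $|G|>LG_0$. A bichromatic lattice has $L=2$.

### A. Error of a Band Cutoff

Consider the scheme of Ref. [7] at zero depth and zero total momentum. For an infinite lattice, it relates a binding energy $b$ to a reference value $b_0$ through

$$
\frac1a-\frac1{a_0}=\int\frac{dk}{2\pi}\left[\psi^{(0)}\!\left(\frac{k^2+b}{2\omega}\right)-\psi^{(0)}\!\left(\frac{k^2+b_0}{2\omega}\right)\right],
$$

where $\psi^{(0)}$ is the digamma function. The integrand behaves as $(b-b_0)/k^2$. Keeping $n$ bands discards $|k|>n\pi/d$, which leaves an error in $d/a$ asymptotic to $(b-b_0)/(2nE_R)$.

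### B. Series for the Kernel

For large $|j|$ and $|p|\le|p_j|/2$, we have $|p^2(p^2-4E)-x_j^2|\ge cp_j^4$. The equation $A\rho_j=x_j^2\rho_j$ then implies

$$
|\rho_j(p)|\le\frac C{j^2}\max_{|p'-p|\le LG_0}|\rho_j(p')| .
$$

Starting from a fixed $p$, this inequality can be iterated $|j|/2L-O(1)$ times. Since $\Pi_j$ has rank one and bounded norm, $\langle p|\Pi_jK|p'\rangle=O(e^{-c|j|\ln|j|})$.

### C. Radial Sum

Let $\varphi(m)$ be the bracket in Eq. (2). Choose an integer $m_0\ge1$ such that ${\rm Re}\,E-(2m_0-1)\omega<\min\Sigma$. The singularities of $\varphi$ then lie on two horizontal rays within ${\rm Re}\,m<m_0-1$. In any sector excluding the negative axis, $\varphi=O(|m|^{-3/2})$ at large $|m|$.

Integrating $\pi\cot(\pi m)\varphi(m)$ around the half-plane ${\rm Re}\,m>m_0-\tfrac12$ gives

$$
\sum_{m\ge m_0}\varphi(m)=\frac i2\int_{-\infty}^\infty dy\,\tanh(\pi y)\,\varphi\!\left(m_0-\tfrac12+iy\right).
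$$

After the substitution $y=\sinh t$, the integrand is analytic in a strip about the real $t$ axis. It is $O(e^{-|{\rm Re}\,t|/2})$ in that strip. The trapezoidal rule with $J$ nodes and a step proportional to $J^{-1/2}$ therefore has error $O(e^{-c\sqrt J})$ [20].

### D. Plane-Wave Truncation

Take $|Q|\le\pi/d$, and let $\Theta_n$ project onto $|G|>nG_0$. It commutes with $H_a-U$, and on its range $\Theta_nH_a\Theta_n\ge n^2G_0^2/4-C$.

The potential changes $G$ by at most $LG_0$. Projecting the eigenvalue equation therefore gives, for large $n$,

$$
\|\Theta_n\Psi_i\|\le Cn^{-2}\|\Theta_{n-L}\Psi_i\| .
$$

Iteration yields $\|\Theta_n\Psi_i\|\le\varepsilon_n$, where $\varepsilon_n=C^n(n!)^{-2/L}$ and $C$ may increase from line to line.

By Eq. (S1), the contact amplitude is bounded by the graph norm of $H_a-U$. Hence $\|\Theta_nf\|\le C\|\Theta_{n-L}\Psi_i\|\le\varepsilon_n$.

The vector $(H_{a_f}-E)^{-1}\Psi_i$ obeys the same recursion with the additional source $\Theta_n\Psi_i$, and so has the same decay. By Eqs. (S1) and (S13), its contact amplitude is $(\eta Y^{-1}f-f)/\Omega$. Thus $\|\Theta_n\eta Y^{-1}f\|\le\varepsilon_n$ as well.

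Recall that $M$ is a diagonal operator growing as $|p|/2$, plus a bounded operator. Eliminating the discarded plane waves changes the retained block by $O(1/n)$ in norm. For large $n$, the truncated $Y$ is therefore uniformly invertible, and a simple eigenvalue of $M$ remains isolated.

The retained parts of $f$ and $\eta Y^{-1}f$ solve the truncated equations with residuals $O(\varepsilon_n)$. By Eq. (S2), the eigenvalue of $M$ has nonzero slope in $E$. The errors in $E_i$, $\hat f$, $C_i$ and Eq. (8) are consequently $O(\varepsilon_n)$ at fixed $\nu$ and $\gamma>0$. For $L=2$, this is $O(C^n/n!)$.
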